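\documentclass[10pt,letterpaper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}

\title{The Genus of Graphs with an Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The toroidal obstructions with no $K_{3,3}$ minor and those with no $K_5$ minor are now known. We show that neither exclusion makes embeddability tractable once the surface may vary. The genus problem for graphs with no $H$ minor is NP-complete for every nonplanar $H$, whereas it is polynomial for every planar $H$. The proof rests on an exact formula for the genus of a planar graph whose edges have been replaced by arbitrary connected graphs. The formula involves maximum joins in a dual graph, and it also gives a family of obstructions for all orientable surfaces, indexed by factor-critical plane graphs. For the Euler genus the two Kuratowski graphs behave differently: the problem is NP-complete without a $K_5$ minor and polynomial without a $K_{3,3}$ minor.
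\end{abstract}

\section{Introduction}\label{sec:intro}

In 1989, Thomassen showed that it is NP-complete to decide, given a graph $G$ and an integer $g$, whether $G$ embeds in the orientable surface of genus $g$~\cite{Thomassen89}. This is the \emph{genus problem}. It is trivial for graphs with neither a $K_5$ minor nor a $K_{3,3}$ minor, since these are the planar graphs. What happens when only one of the two minors is excluded?

For the torus there is a complete answer. A \emph{minor obstruction} for a surface is a minor-minimal graph with no embedding in it. Gagarin, Myrvold and Chambers found the four toroidal minor obstructions with no $K_{3,3}$ minor~\cite{GMC}, and Ulrigg recently found the $74$ with no $K_5$ minor~\cite{Ulrigg}. He also observed that the structural step of his proof works on other surfaces. Each surface has finitely many obstructions~\cite{RS8}, and Houdaigoui and Kawarabayashi bound their order by $g^{2+o(1)}$~\cite{HK}.

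One might expect the two classes to be manageable on all surfaces at once. Their members are assembled from planar graphs and copies of one small graph by gluing along at most three vertices. Moreover, the genus is additive over blocks~\cite{BHKY}, and Decker, Glover and Huneke determined the genus of two graphs glued at two vertices~\cite{DGH}. In the other direction, Mohar proved that the genus problem is NP-complete for \emph{apex graphs}, those made planar by deleting one vertex~\cite{Mohar}. This covers the graphs with no $H$ minor whenever $H$ is not an apex graph, for example $H=K_6$. It says nothing about $K_5$ or $K_{3,3}$. We settle every $H$.

\begin{theorem}\label{thm:main}
The genus problem for graphs with no $H$ minor is NP-complete if $H$ is nonplanar, and is solvable in polynomial time if $H$ is planar.
\end{theorem}

The first statement is the new one. The second concerns graphs of bounded treewidth, for which Kawarabayashi, Mohar and Reed announced an algorithm in an extended abstract~\cite{KMR}. We include an independent proof of it.

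Our main tool extends the theorem of Decker, Glover and Huneke from two graphs to any number of graphs glued in a planar pattern. Write $\gamma$ for the orientable genus and $c$ for the number of components. A \emph{piece} is a connected graph $Q$ with two distinct \emph{terminals} $x,y$, and $Q^+=Q+xy$. Put $\epsilon(Q)=1$ if some minimum genus embedding of $Q^+$ has a facial walk passing through $x,y,x,y$ in this cyclic order, and $\epsilon(Q)=0$ otherwise. For a graph $\Gamma$, let
\[
\mu(\Gamma)=\max\{|J| : J\subseteq E(\Gamma),\ |J\cap B|\le |B|/2\text{ for every edge cut $B$ of }\Gamma\}.
\]
We identify a set of edges with the spanning subgraph that it forms.

\begin{theorem}\label{thm:formula}
Let $G$ be obtained from a connected planar graph $P$ by replacing each edge $e$ with a piece $Q_e$ whose terminals are the ends of $e$, the pieces being otherwise disjoint. Put
\[
A=\{e:\epsilon(Q_e)=1\},\qquad C=\{e:\gamma(Q_e)<\gamma(Q_e^+)\}.
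\]
Then
\[
\gamma(G)=\sum_{e\in E(P)}\gamma(Q_e^+)-\max_{X\subseteq C}\bigl(c(P-X)-1+\mu(A\setminus X)\bigr).
\]
\end{theorem}

Thus handles can be saved on cuts contained in $C$ and on cycles contained in $A$. The hardness comes from the competition between these two savings. When nonorientable surfaces are allowed, the two classes separate.

\begin{theorem}\label{thm:euler}
For graphs with no $K_5$ minor, it is NP-complete to decide whether the Euler genus is at most $g$, and the same holds for the nonorientable genus. For graphs with no $K_{3,3}$ minor, the Euler genus can be computed in polynomial time.
\end{theorem}

Section~\ref{sec:prelim} collects the known results that we use, and Section~\ref{sec:formula} proves Theorem~\ref{thm:formula}. Sections~\ref{sec:hard}, \ref{sec:euler} and~\ref{sec:planar} treat the cases in Table~\ref{tab:cases}. Section~\ref{sec:completion} deduces Theorem~\ref{thm:main} and extends it to any set of three-connected excluded minors. In Section~\ref{sec:obstructions} we construct obstructions for all orientable surfaces. We also show that, unless $\mathrm{NP}=\mathrm{coNP}$, the lists in~\cite{GMC,Ulrigg} have no extension to all orientable surfaces that can be verified in polynomial time.

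\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
Parameter & Excluded minor & Complexity & Proved in\\
\midrule
Orientable genus & $K_{3,3}$ or $K_5$ & NP-complete & Theorem~\ref{thm:hard}\\
 & a planar graph & polynomial & Proposition~\ref{prop:treewidth}\\
Euler genus & $K_5$ & NP-complete & Proposition~\ref{prop:twins}\\
 & $K_{3,3}$ & polynomial & Proposition~\ref{prop:euler-poly}\\
\bottomrule
\end{tabular}
\caption{The complexity of the genus problem with one excluded minor.}
\label{tab:cases}
\end{table}

\section{Preliminaries and basic reductions}\label{sec:prelim}

Our reference for embeddings is~\cite{MT}. Graphs may have parallel edges, which do not affect the genus. Only dual graphs may have loops. We write $\eta$ for the Euler genus, $\alpha$ for the independence number, and $\beta(G)=|E(G)|-|V(G)|+c(G)$ for the cycle rank. Both $\gamma$ and $\eta$ are additive over components and blocks~\cite{BHKY,SB}.

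A \emph{two-sum} of two graphs identifies an edge of one with an edge of the other and possibly deletes it. A three-connected minor of a two-sum is a minor of one of the summands. Both of our reductions start from the following problem.

\begin{theorem}[Mohar~\cite{Mohar}]\label{thm:independent}
Given a simple two-connected cubic plane graph $\Lambda$ and an integer $k$, it is NP-complete to decide whether $\alpha(\Lambda)\ge k$.
\end{theorem}

\subsection{Gluing at two vertices}

The first formula below is due to Decker, Glover and Huneke~\cite{DGH}, in the form given in~\cite[Theorem~5]{MSalt}. The second is due to Richter~\cite{Richter}; see~\cite[Theorem~3.2]{MSklein}.

\begin{theorem}\label{thm:two-sum}
If two pieces $R$ and $Q$ have the same terminals and no other common vertex, then
\begin{align*}
\gamma(R\cup Q)&=\min\{\gamma(R)+\gamma(Q)+1,\ \gamma(R^+)+\gamma(Q^+)-\epsilon(R)\epsilon(Q)\},\\
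\eta(R\cup Q)&=\min\{\eta(R)+\eta(Q)+2,\ \eta(R^+)+\eta(Q^+)\}.
\end{align*}
\end{theorem}

We use three particular pieces. Two are the planar graphs $L_1=K_5-xy$ and $L_2=K_{3,3}-xy$, where $xy$ is an edge of the Kuratowski graph. The third, denoted by $K$, is $K_{3,3}$ with parts $\{x,y,z\}$ and $\{a,b,d\}$. A \emph{square drawing} of a piece is a drawing without crossings in a closed disk, in which each terminal is split into two boundary points and these points have cyclic order $x,y,x,y$. The next lemma is well known; see~\cite{MSalt}.

\begin{lemma}\label{lem:square}
Each $Q\in\{K,L_1,L_2\}$ has a square drawing, and $\gamma(Q^+)=\epsilon(Q)=1$.
\end{lemma}
\begin{proof}
For $K$, draw the star at $z$ and let the other edges leave it in the cyclic order $ax,ay,by,bx,dx,dy$. For $L_1$, replace the star by the triangle $abd$. The graph $L_2$ is a four-cycle whose vertices are joined in turn to $x,y,x,y$.

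Represent the torus by a square with opposite sides identified, and place $x$ and $y$ at the midpoints of the sides. The segments between consecutive midpoints divide the torus into two disks with boundary $xyxy$. Draw $Q$ in one and the edge $xy$ along a side of the other. Since $Q^+$ is nonplanar, this embedding has minimum genus, and it has the required face.
\end{proof}

To allow disconnected graphs, put $\gamma^\circ=\gamma-c$ and $\eta^\circ=\eta-2c$.

\begin{lemma}\label{lem:replace}
Let a graph $R$ meet a piece $Q$ exactly in its terminals $x,y$. Let $Q'$ be $K$ if $\epsilon(Q)=1$, and the edge $xy$ otherwise. Then
\begin{align*}
\gamma^\circ(R\cup Q)&=\min\{\gamma^\circ(R)+\gamma(Q)+1,\ \gamma^\circ(R\cup Q')+\gamma(Q^+)-\epsilon(Q)\},\\
\eta^\circ(R\cup Q)&=\min\{\eta^\circ(R)+\eta(Q)+2,\ \eta^\circ(R+xy)+\eta(Q^+)\}.
\end{align*}
\end{lemma}
\begin{proof}
If $x,y$ lie in different components of $R$, block additivity shows that each left side equals the first term of its minimum, and that the second term is no smaller. Otherwise we may assume $R$ is connected. Since $\gamma(R^+)\le\gamma(R)+1$, Theorem~\ref{thm:two-sum} gives $\gamma(R\cup K)=\gamma(R^+)+1-\epsilon(R)$. Hence $\gamma(R\cup Q')-\epsilon(Q)=\gamma(R^+)-\epsilon(R)\epsilon(Q)$ for both values of $\epsilon(Q)$, and the two formulas are those of Theorem~\ref{thm:two-sum}.
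\end{proof}

\subsection{Joins and ear-decompositions}

A \emph{join} of a graph $D$ is a set of edges containing at most half the edges of each cycle. An \emph{ear-decomposition} builds $D$ from one vertex by successively adding \emph{ears}. An ear is a path meeting the graph built so far exactly in its ends, or a cycle meeting it in exactly one vertex. If $B_1,\ldots,B_r$ are the edge sets of the ears and $h$ of them have even size, then
\begin{equation}\label{eq:ears}
\sum_i\lfloor |B_i|/2\rfloor=(|V(D)|-1+h)/2.
\end{equation}

\begin{theorem}[Frank~\cite{Frank}]\label{thm:frank}
In a connected graph with no cut edge, the maximum size of a join is the minimum of~\eqref{eq:ears} over all ear-decompositions.
\end{theorem}

A join $J$ is a minimum $T$-join, where $T$ is the set of vertices of odd degree in $J$. Seb\H{o}'s min--max theorem for $T$-joins and $T$-borders therefore gives the following.

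\begin{theorem}[Seb\H{o}~\cite{Sebo}]\label{thm:sebo}
Let $J$ be a join of a connected graph $D$. There are pairwise disjoint edge sets $A_1,\ldots,A_t$ and positive integers $k_1,\ldots,k_t$ with sum $|J|$ such that $D-A_i$ has at least $2k_i$ components for each $i$.
\end{theorem}

Let $D$ be the dual of a plane graph $\Gamma$, with corresponding edges identified. Then $D$ is connected and has no cut edge. The cuts of $\Gamma$ are the edge-disjoint unions of cycles of $D$, so $\mu(\Gamma)$ is the maximum size of a join of $D$. Directly from its definition, $\mu$ is additive over components, vanishes on forests, is positive on other graphs, and does not increase when an edge is deleted.

\section{Gluing along a planar graph}\label{sec:formula}

In this section we prove Theorem~\ref{thm:formula}. Lemma~\ref{lem:replace} will reduce it to the following case.

\begin{proposition}\label{prop:K}
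Let $P$ be a planar graph, not necessarily connected, and let $A\subseteq E(P)$. The graph obtained by replacing each edge of $A$ with a copy of $K$ has genus $|A|-\mu(A)$.
\end{proposition}

We obtain the lower bound from Frank's theorem and the upper bound from Seb\H{o}'s. Write $K(\Gamma)$ for the result of replacing every edge $e$ of $\Gamma$ with a copy $K_e$ of $K$.

\subsection{The lower bound}

The next lemma does not require planarity. Like the genus bounds in~\cite{FK}, it uses the intersection form modulo two.

\begin{lemma}\label{lem:cut}
If $B$ is an edge cut of a graph $\Gamma$, then $\gamma(K(\Gamma))\ge\gamma(K(\Gamma-B))+\lceil |B|/2\rceil$.
\end{lemma}
\begin{proof}
Embed $K(\Gamma)$ in the orientable surface $\Sigma$ of genus $g=\gamma(K(\Gamma))$. The intersection form on the $2g$-dimensional space $H_1(\Sigma;\mathbb F_2)$ is nondegenerate. Let $U_1,U_2$ be the sides of the cut, and put $G_i=K(\Gamma[U_i])$. A regular neighborhood of $G_i$ has total genus at least $\gamma(G_i)$. The span of the cycles of $G_i$ therefore contains a nondegenerate subspace $N_i$ of dimension at least $2\gamma(G_i)$. Since $G_1$ and $G_2$ are disjoint, $N_1\perp N_2$.

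Let $e=xy\in B$, with $x\in U_1$. Contract the star at the vertex $z$ of $K_e$ to a point of $\Sigma$. The six edges at this point form three consecutive pairs, each consisting of an edge to $x$ and an edge to $y$. The three edges to $x$ are thus not consecutive, so four of the edges lead to $x,y,x,y$ in this cyclic order. This gives cycles $\xi_e$ in $K_e-y$ and $\zeta_e$ in $K_e-x$ with $\langle\xi_e,\zeta_e\rangle=1$.

For distinct $e,f\in B$, the cycles $\xi_e$ and $\zeta_f$ are disjoint. Also, $\xi_e$ is disjoint from $G_2$, and $\zeta_e$ from $G_1$. Add to $\xi_e$ an element of $N_1$ so that the sum $\xi_e'$ is orthogonal to $N_1$. Then $\xi_e'$ is still orthogonal to $N_2$, and $\langle\xi_e',\zeta_f\rangle=1$ exactly when $e=f$. Hence the $\xi_e'$ are linearly independent vectors in $(N_1\oplus N_2)^\perp$, and
\[
2g\ge2\gamma(G_1)+2\gamma(G_2)+|B|=2\gamma(K(\Gamma-B))+|B|.\qedhere
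\]
\end{proof}

\begin{corollary}\label{cor:lower}
Every plane graph $\Gamma$ satisfies $\gamma(K(\Gamma))\ge|E(\Gamma)|-\mu(\Gamma)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:frank}, the dual $D$ has an ear-decomposition with $\sum_i\lfloor|B_i|/2\rfloor=\mu(\Gamma)$. The set $B_i$ is a cycle of $D/(B_1\cup\dots\cup B_{i-1})$, and hence a cut of $\Gamma-(B_1\cup\dots\cup B_{i-1})$. Repeated use of Lemma~\ref{lem:cut} gives $\gamma(K(\Gamma))\ge\sum_i\lceil|B_i|/2\rceil=|E(\Gamma)|-\mu(\Gamma)$.
\end{proof}

\subsection{The upper bound}

Here we count a bundle of at least two parallel edges as a two-connected graph.

\begin{lemma}\label{lem:clusters}
Every plane graph $\Gamma$ has two-connected subgraphs $\Gamma_1,\ldots,\Gamma_t$, any two sharing at most one vertex, such that each $\beta(\Gamma_i)$ is odd and $\sum_i(\beta(\Gamma_i)+1)/2\ge\mu(\Gamma)$.
\end{lemma}
\begin{proof}
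Apply Theorem~\ref{thm:sebo} to a maximum join of the dual $D$. The subgraph $A_i$ of $\Gamma$ has $c(D-A_i)$ faces, so $\beta(A_i)\ge2k_i-1$. Since $\beta$ is additive over blocks, the two-connected blocks of the $A_i$ form an edge-disjoint family $(\Gamma_i)$ of two-connected graphs with
\[
\sum_i\lceil\beta(\Gamma_i)/2\rceil\ge\mu(\Gamma).
\]
Choose such a family with as few members as possible. If $\Gamma_i$ and $\Gamma_j$ shared two vertices, their union would be two-connected with cycle rank at least $\beta(\Gamma_i)+\beta(\Gamma_j)+1$, and could replace them. Finally, if $\beta(\Gamma_i)$ is even, delete the last ear of an open ear-decomposition of $\Gamma_i$. This keeps $\Gamma_i$ two-connected, lowers $\beta(\Gamma_i)$ by one, and leaves the sum unchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Fix a drawing of $P$ on the sphere, and let $\Gamma$ be the subgraph formed by $A$. The graph in the proposition contains $K(\Gamma)$, so Corollary~\ref{cor:lower} gives the lower bound. For the upper bound, take $\Gamma_1,\ldots,\Gamma_t$ from Lemma~\ref{lem:clusters}. We construct an embedding of genus $|A|-\sum_i(\beta(\Gamma_i)+1)/2$.

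We first make the $\Gamma_i$ vertex-disjoint. Let $v$ belong to at least two of them. Two edges of $\Gamma_i$ cannot alternate around $v$ with two edges of another $\Gamma_j$, since they would extend to two cycles meeting only at $v$ and crossing there. A shortest interval of the rotation at $v$ containing all the edges at $v$ of one of these subgraphs thus contains no edge of the others. Move this interval to a new vertex, joined to $v$ by a new edge outside $A$. This preserves planarity, $|A|$ and each $\beta(\Gamma_i)$, and contracting the new edge recovers the graph to be embedded. Repeating this step makes the $\Gamma_i$ disjoint.

Thicken each edge of $\Gamma_i$ to a thin closed disk with the two ends on its boundary. Let $\mathcal N_i$ be a regular neighborhood of the union of these disks, chosen so that the $\mathcal N_i$ are disjoint. Each $\mathcal N_i$ is a sphere with some open disks removed, which we call its holes. If $\Gamma_i$ has $n_i$ vertices and $m_i$ edges, then $n_i+m_i$ is even, because $\beta(\Gamma_i)$ is odd. There is therefore a double cover of the sphere branched exactly at the vertices of $\Gamma_i$ and the centers of its $m_i$ disks. It is orientable, with genus
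\[
g_i=(n_i+m_i)/2-1=m_i-(\beta(\Gamma_i)+1)/2.
\]
A hole contains no branch point, so it has two disjoint lifts. Remove one lift of each hole from the cover, and substitute the resulting surface for $\mathcal N_i$. Doing this for all $i$ gives an orientable surface of genus $\sum_i g_i$.

Place each vertex of $\Gamma_i$ at its unique preimage. An edge outside $\Gamma_i$ meets $\mathcal N_i$ in arcs running from the boundary of a hole to a vertex. Lift each arc, starting on the boundary of the removed lift of that hole. These lifts avoid one another and the preimages of the thin disks, except at vertices. The thin disk of an edge $xy$ has one interior branch point, so it lifts to a single disk with boundary $xyxy$. Draw $K$ there by Lemma~\ref{lem:square}.

Each remaining edge of $A$ is now drawn as an edge. We replace it by $K$ using one more handle, by taking a connected sum with a torus embedding of $K^+$ along this edge. The total genus is $\sum_i g_i+|A|-\sum_i m_i$, as required.
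\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For $X\subseteq E(P)$, obtain $G_X$ from $P-X$ by replacing each edge of $A\setminus X$ with $K$. Applying Lemma~\ref{lem:replace} to the pieces one at a time gives
\[
\gamma(G)-1=\min_{X\subseteq E(P)}\Bigl(\gamma(G_X)-c(P-X)+\sum_{e\in X}(\gamma(Q_e)+1)+\sum_{e\notin X}(\gamma(Q_e^+)-\epsilon(Q_e))\Bigr).
\]
By Proposition~\ref{prop:K}, $\gamma(G_X)=\sum_{e\notin X}\epsilon(Q_e)-\mu(A\setminus X)$. Also, $\gamma(Q_e)+1-\gamma(Q_e^+)$ is zero for $e\in C$ and one otherwise. Hence
\[
\gamma(G)=\sum_e\gamma(Q_e^+)-\max_{X\subseteq E(P)}\bigl(c(P-X)-1+\mu(A\setminus X)-|X\setminus C|\bigr).
\]
Removing an edge from $X$ lowers $c(P-X)$ by at most one and does not lower $\mu(A\setminus X)$. The maximum is therefore attained with $X\subseteq C$.
\end{proof}

\section{Excluding one Kuratowski graph}\label{sec:hard}

We now encode independent sets in the maximum of Theorem~\ref{thm:formula}.

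\begin{theorem}\label{thm:hard}
Let $H_0$ be $K_5$ or $K_{3,3}$. The genus problem is NP-complete for simple graphs obtained from one planar graph by two-sums with copies of $H_0$. In particular, it is NP-complete for graphs with no $K_{3,3}$ minor and for graphs with no $K_5$ minor.
\end{theorem}
\begin{proof}
A rotation system certifies an upper bound on the genus, so the problem is in NP. Let $\Lambda$ be as in Theorem~\ref{thm:independent}, with $m$ edges. Draw $\Lambda$ together with its dual, so that each edge $e=uv$ crosses its dual edge $ff'$ once. Replace these two edges by a four-cycle $u_ea_ev_eb_e$ around the crossing, the edges
\[
uu_e,\qquad vv_e,\qquad fa_e,\qquad f'b_e,
\]
and two parallel edges $a_eb_e$ inside the four-cycle. Call the resulting connected plane graph $P$. Let $\Theta_e$ consist of the four-cycle and one of the edges $a_eb_e$. The graphs $\Theta_e$ are vertex-disjoint.

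Obtain $G$ by replacing each edge of each $\Theta_e$ with $L_1$ if $H_0=K_5$, and with $L_2$ if $H_0=K_{3,3}$. Then $G$ is simple and has the stated form. By Lemma~\ref{lem:square}, the sets $A$ and $C$ both consist of the $5m$ edges of the $\Theta_e$. Thus
\[
\gamma(G)=5m-\max_{X\subseteq A}s(X),\qquad\text{where } s(X)=c(P-X)-1+\sum_{e\in E(\Lambda)}\mu(\Theta_e-X).
\]

The components of $P-A$ are a subdivision of the dual of $\Lambda$ and a star centered at each vertex of $\Lambda$. Every edge of $A$ has an end in the first of these components. Hence $c(P-X)-1=|I|$, where $I$ is the set of vertices $u$ of $\Lambda$ such that $X$ contains all edges of $A$ meeting the star at $u$.

Any two edges of $\Theta_e$ lie in a cut of $\Theta_e$ with at most three edges. Indeed, adjacent edges lie in the cut at their common end, and disjoint edges form a cut with $a_eb_e$. Therefore $\mu(\Theta_e-X)$ is one if $\Theta_e-X$ has a cycle, and zero otherwise. If both ends of $e$ belong to $I$, at most one edge of $\Theta_e$ remains. It follows that
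\[
s(X)\le|I|+m-|E(\Lambda[I])|\le m+\alpha(\Lambda),
\]
since deleting an end of each edge of $\Lambda[I]$ leaves an independent set. Conversely, let $X$ consist of the edges of $A$ meeting the stars of a maximum independent set. Every $\Theta_e-X$ contains a triangle, so $s(X)=m+\alpha(\Lambda)$. We conclude that
\[
\gamma(G)=4m-\alpha(\Lambda),
\]
which proves NP-hardness. Finally, a three-connected minor of $G$ is planar or a minor of $H_0$, and neither Kuratowski graph is a minor of the other.
\end{proof}

\section{Nonorientable surfaces}\label{sec:euler}

\subsection{Graphs with no \texorpdfstring{$K_5$}{K5} minor}

Following~\cite{Ulrigg}, call two vertices of degree three \emph{twins} if their neighborhoods agree. Twins are the basis of the toroidal classification there. We show that they also suffice for hardness.

Let $\Lambda$ be as in Theorem~\ref{thm:independent}, with $n$ vertices. Let $T$ be the graph whose vertices are the edges and faces of $\Lambda$. Join two edges of $\Lambda$ if they share an end, and join each edge to its two faces. Then $T$ is a simple triangulation of the sphere with $2n+2$ vertices. It has a \emph{vertex triangle} on the three edges at each vertex of $\Lambda$. Its other faces are $3n$ \emph{angle triangles}, each consisting of a face of $\Lambda$ and two consecutive edges on it.

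For each angle triangle add two twins with that triangle as their neighborhood, and then delete the edges of $T$. Call the result $W$. It is connected, with $8n+2$ vertices and $18n$ edges. It is a subgraph of a graph obtained by gluing copies of $K_4$ to $T$ along triangles, so it has no $K_5$ minor.

\begin{lemma}\label{lem:twins-upper}
The graph $W$ has a nonorientable embedding of Euler genus $2n-\alpha(\Lambda)$.
\end{lemma}
\begin{proof}
The double cover of the sphere branched at $V(T)$ is orientable and has Euler genus $2n$. Each angle triangle has two lifts, and we draw one of its twins in each. This embeds $W$ with two hexagonal faces for each vertex triangle, all other faces being quadrilaterals.

Let $I$ be a maximum independent set of $\Lambda$, let $v\in I$, and let $e$ be an edge at $v$. The rotation at the vertex $e$ of $W$ has the form $p_1p_2p_3p_4p_1'p_2'p_3'p_4'$, where $p_i,p_i'$ are twins and the two hexagons of $v$ use the corners $p_4p_1'$ and $p_4'p_1$. Replace it by
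\[
p_1p_2p_3p_4p_4'p_3'p_2'p_1'
\]
and give the four edges $ep_i'$ negative signature. This kind of reversal appears in~\cite{AH}. It replaces the two named corners by $p_4p_4'$ and $p_1'p_1$ and leaves the other corners unchanged. The two hexagons consist of six paths of length two, one through each twin of an angle at $v$. After reversing at all three edges at $v$, the paths through each pair of twins close up to form a quadrilateral. Thus two faces become three.

Do this for every $v\in I$. As $I$ is independent, no rotation is changed twice, and the Euler genus falls by $|I|$. If $f$ is the face of $\Lambda$ adjacent to $p_1$, the cycle $ep_1fp_1'$ has exactly one negative edge. The embedding is therefore nonorientable.
\end{proof}

\begin{proposition}\label{prop:twins}
The Euler genus and the nonorientable genus of $W$ both equal $2n-\alpha(\Lambda)$.
\end{proposition}
\begin{proof}
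By Lemma~\ref{lem:twins-upper}, it suffices to bound the Euler genus of an arbitrary cellular embedding of $W$ from below. Omitting the twins turns each facial walk $F$ into a closed walk in $T$, of length $\ell(F)\ge2$. The three corners at a twin traverse each side of its triangle once. Hence the walks have total length $18n$, and they traverse each edge of $T$ an even number of times. Put $\delta=\sum_F(\ell(F)/2-1)$. There are $9n-\delta$ faces, so the Euler genus is $n+\delta$. We show that $\Lambda$ has a vertex cover of size at most $\delta$, which gives $\delta\ge n-\alpha(\Lambda)$.

Let $e$ be an edge of $\Lambda$ with faces $f,f'$. Its six neighbors in $T$ fall into two disjoint triples, which we call its \emph{sides}. One consists of $f$ and the two edges next to $e$ on $f$, and the other is defined likewise for $f'$. Each twin adjacent to $e$ has its other two neighbors in one side, and both sides occur. So some corner at $e$ lies between twins belonging to different sides. We can thus choose a walk $F_e$ that passes through $e$ from one side to the other. In particular, $\ell(F_e)\ge3$.

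A walk of length two uses one edge twice, so the walks of length at least three also traverse each edge of $T$ an even number of times. Take a polygon for each of these walks. Pair the polygon edges lying over each edge of $T$, and glue each pair compatibly with the map to $T$. The result is a disjoint union of closed surfaces.

Consider one of them. Let $d$ be its number of edges minus its number of faces. This is the sum of $\ell(F)/2-1$ over its polygons, so $d$ is a positive integer, and these integers add up to $\delta$. By Euler's formula the surface has at most $d+2$ vertices. The union $Y\subseteq T$ of its walks is therefore a connected graph with at most $d+2$ vertices. Let $M\subseteq V(Y)$ be the set of edges $e$ of $\Lambda$ for which $F_e$ belongs to this surface. It remains to cover $M$ with at most $d$ vertices of $\Lambda$.

Each member of $M$ has at least two neighbors in $Y$, and two members adjacent in $Y$ have a common end in $\Lambda$. If $|M|\le d$, choose an end of each member. If $|M|=d+1$, at most one vertex of $Y$ lies outside $M$, so two members are adjacent and $d$ vertices suffice. Otherwise $M=V(Y)$ has $d+2$ members. If $d\ge2$, then $Y$ has at least four vertices and minimum degree at least two. It has two disjoint edges, and again $d$ vertices suffice.

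Finally, let $d=1$, so that $M=\{e,e',e''\}$ is a triangle of $T$. The walk $F_e$ shows that $e'$ and $e''$ lie in different sides of $e$. If the three edges have no common end, they form a triangle of $\Lambda$. This triangle bounds a face, since otherwise one of the three edges leaving it would be a cut edge. But then $e'$ and $e''$ lie in the same side of $e$, a contradiction.
\end{proof}

\subsection{Graphs with no \texorpdfstring{$K_{3,3}$}{K3,3} minor}

Richter's formula has no term corresponding to $\epsilon$, so only the saving on cuts remains.

\begin{proposition}\label{prop:euler-poly}
The Euler genus of a graph with no $K_{3,3}$ minor can be computed in polynomial time.
\end{proposition}
\begin{proof}
If the edges of a connected graph $P$ are replaced with pieces $Q_e$, then by Lemma~\ref{lem:replace} the resulting graph has Euler genus
\begin{equation}\label{eq:euler}
2+\min_{X\subseteq E(P)}\Bigl(\eta(P-X)-2c(P-X)+\sum_{e\in X}(\eta(Q_e)+2)+\sum_{e\notin X}\eta(Q_e^+)\Bigr).
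\end{equation}
The function $X\mapsto-c(P-X)$ is submodular, since it differs by a constant from the rank of $E(P)\setminus X$ in the cycle matroid. For planar $P$, we can therefore evaluate~\eqref{eq:euler} from the numbers $\eta(Q_e),\eta(Q_e^+)$ by submodular minimization, in polynomial time~\cite{GLS}. For $P=K_5$ we try every $X$.

We may assume the given graph $G$ is two-connected. It is a tree of two-sums of cycles, bundles of parallel edges and three-connected minors of $G$, and this tree can be found in polynomial time~\cite{HT}. By Hall's theorem~\cite{Hall}, each summand is planar or $K_5$. Root the tree at an edge of $G$. A summand and its descendants, with the edge toward the root deleted, form a piece $Q$. Both $Q$ and $Q^+$ arise from a planar graph or $K_5$ by replacing edges with the pieces of the children. So~\eqref{eq:euler} gives $\eta(Q)$ and $\eta(Q^+)$ from the leaves upward. At the root, $Q^+=G$.
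\end{proof}

Theorem~\ref{thm:euler} follows from Theorem~\ref{thm:independent} and Propositions~\ref{prop:twins} and~\ref{prop:euler-poly}, since signed rotation systems give membership in NP.

\section{Excluding a planar graph}\label{sec:planar}

Graphs excluding a fixed planar minor have bounded treewidth~\cite{RS5}. Their degrees are unbounded, so a small separation can carry exponentially many partial embeddings. We reduce their number by linear algebra, in the spirit of~\cite{BCKN}. The objects below are the permutation-partition pairs of Stahl~\cite{Stahl}, and Lemma~\ref{lem:eliminate} is a standard reduction for them.

A \emph{pattern} is a permutation $\pi$ of a finite set $\Delta$ whose elements are colored. A \emph{completion} is a permutation $\sigma$ of $\Delta$ whose orbits are the color classes. Write $\cyc$ for the number of cycles and $\sqcup$ for the disjoint union of patterns. For a fixed integer $q$, put
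\[
\Phi(\pi)=\sum_{\text{completions }\sigma}q^{\cyc(\sigma\pi)}.
\]
The pattern of a graph consists of its half-edges, colored by their vertices, with $\pi$ exchanging the halves of each edge. Its completions are the rotation systems, and the cycles of $\sigma\pi$ are the faces. For a connected graph with $m\ge1$ edges, take $q=(2m)!+1$. Then $\lfloor\log_q\Phi(\pi)\rfloor$ is the maximum number of faces, which determines the genus.

\begin{lemma}\label{lem:eliminate}
Let $d\in\Delta$ have color $z$. In polynomial time one can find at most $|\Delta|$ patterns $\pi_i$ on $\Delta-d$ and coefficients $\lambda_i\in\{1,q\}$ such that $\Phi(\pi\sqcup\tau)=\sum_i\lambda_i\Phi(\pi_i\sqcup\tau)$ for every pattern $\tau$ not using $z$.
\end{lemma}
\begin{proof}
For a permutation $\rho$, let $\rho'$ be obtained by removing $d$ from its cycle. If $\sigma$ fixes $d$, then $\cyc(\sigma\rho)-\cyc(\sigma'\rho')$ is one when $\rho(d)=d$ and zero otherwise. This settles the case where $d$ is the only element of color $z$. Otherwise, each completion is uniquely of the form $\sigma\circ(d\,d')$, where $d'\ne d$ has color $z$, the permutation $\sigma$ fixes $d$, and $\sigma'$ is a completion of the smaller set. Apply the same identity to $\rho=(d\,d')\pi\sqcup\tau$ for each $d'$.
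\end{proof}

\begin{lemma}\label{lem:rank}
Fix $k$, and let $Z$ be a set of at most $k$ colors. For patterns $\pi$ with at most $n$ elements and colors in $Z$, one can compute an integer vector $w(\pi)$ in time polynomial in $n$ such that, for every pattern $\tau$, the number $\Phi(\pi\sqcup\tau)$ is a linear function of $w(\pi)$.
\end{lemma}
\begin{proof}
The \emph{type} of $d\in\Delta$ is the ordered pair of colors of $d$ and $\pi(d)$. We use separate coordinates of $w$ for each list of the numbers of elements of each type. We may therefore fix $\Delta$ and the types of its elements, and let only $\pi$ vary.

Put $\rho=\pi\sqcup\tau$. As $\sigma$ runs over the color-preserving permutations, $\varphi=\sigma\rho$ runs over a set that does not depend on $\pi$. Choose a root in each color class. Then $\sigma$ is a completion exactly when each of its cycles contains a root. The indicator of this event is
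\[
\sum_S(-1)^{\cyc(\sigma|_S)},
\]
summed over the $\sigma$-invariant sets $S$ with no root. Order all the elements, with $\Delta$ first, so that bijections between subsets have signs. The set $S$ is invariant exactly when $\varphi^{-1}(S)$ and $\rho^{-1}(S)$ are the same set $U$, and its term is then $(-1)^{|S|}\sgn(\varphi|_U)\sgn(\rho|_U)$. The last sign is a product of signs for $\pi$ and $\tau$. Summing over $\varphi$ shows that $\Phi(\pi\sqcup\tau)$ is a linear combination, with coefficients independent of $\pi$, of the functions
\[
m_{U,S}(\pi)=\begin{cases}\sgn(\pi|_U)&\text{if }\pi(U)=S,\\0&\text{otherwise,}\end{cases}
\qquad U,S\subseteq\Delta,\quad |U|=|S|.
\]

Let $\Omega$ be the group of type-preserving permutations of $\Delta$. Conjugating $\pi$ by a member of $\Omega$ does not change $\Phi(\pi\sqcup\tau)$, so we may replace $m_{U,S}$ by its average over these conjugations. If two elements of $U\setminus S$ have the same type, conjugation by their transposition negates $m_{U,S}$, and the average is zero. The same holds for $S\setminus U$. Call the remaining pairs $(U,S)$ \emph{regular}.

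Fix an order of the types. For a regular pair, let $\iota:S\to U$ fix $U\cap S$ pointwise and map $S\setminus U$ to $U\setminus S$ in the order of their types. The \emph{profile} of the pair lists the number of elements of each type in each of $U\setminus S$, $S\setminus U$ and $U\cap S$. The group $\Omega$ is transitive on the pairs with a given profile $p$, and it carries their maps $\iota$ to one another. The average of $m_{U,S}$ is therefore a constant multiple of
\[
w_p(\pi)=\sum_{U'}\sgn(\iota\pi|_{U'}),
\]
where the sum is over the sets $U'$ for which $(U',\pi(U'))$ has profile $p$. These polynomially many numbers are the coordinates of $w(\pi)$.

It remains to compute them. A set $U'$ consists of whole cycles of $\pi$ and maximal runs of consecutive elements on the other cycles. A run starts in $U'\setminus\pi(U')$ and is followed by an element of $\pi(U')\setminus U'$. Label it with the types of these two elements. A regular pair has at most $k^2$ runs, and their labels determine how $\iota$ joins them into cycles. The sign is thus determined by $|U'|$, the parity of the number of whole cycles, and the set of labels. Go around the cycles of $\pi$ in turn, deciding which elements belong to $U'$. Record the profile so far, this parity, the labels of finished runs, and the status of the at most two unfinished runs on the current cycle. There are polynomially many records, so dynamic programming gives every $w_p(\pi)$.
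\end{proof}

\begin{proposition}\label{prop:treewidth}
For each fixed $k$, the genus of a graph of treewidth less than $k$ can be computed in polynomial time.
\end{proposition}
\begin{proof}
We may assume the graph is connected. Find a rooted binary tree-decomposition with bags of size at most $k$~\cite{Bodlaender}, and assign each edge to one bag containing its ends. Let $\pi_t$ be the pattern of the edges assigned to a node $t$ and its descendants. Call a vertex \emph{finished} at $t$ if it occurs in a bag below $t$ but not in the bag of $t$. We compute a formal rational combination of patterns colored by the bag of $t$ that can replace $\pi_t$ in $\Phi(\pi_t\sqcup\tau)$ whenever $\tau$ uses no finished vertex.

Start with the combinations for the children of $t$. Remove the elements whose colors lie outside the bag of $t$, one at a time, applying Lemma~\ref{lem:eliminate} to every term. Then take the disjoint union of these combinations and the edges assigned to $t$, expanding by linearity. This is valid because a vertex finished in one branch occurs in no other.

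After each step, choose a basis among the vectors $w(\pi)$ of the current terms and express the other vectors in it. By Lemma~\ref{lem:rank}, we may make the same substitutions for the patterns. The number of terms thus stays polynomial. Write each combination over a common denominator. A step multiplies the coefficients of at most two earlier combinations and applies a rational matrix of polynomial bit length. Each combination is used once, so the bit lengths add and also stay polynomial. At the root, removing all remaining elements gives the value of $\Phi$.
\end{proof}

\section{Completion of the classification}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nonplanar graph $H$ has a $K_5$ or $K_{3,3}$ minor. The graphs with no $H$ minor then include all graphs excluding that Kuratowski graph, and Theorem~\ref{thm:hard} applies. For planar $H$, use~\cite{RS5} and Proposition~\ref{prop:treewidth}.
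\end{proof}

The same results settle two further families of classes.

\begin{corollary}\label{cor:classes}
Let $\mathcal G$ be a class defined by excluding a set of three-connected minors. The genus problem for $\mathcal G$ is polynomial if $\mathcal G$ has bounded treewidth or is the class of planar graphs, and is NP-complete otherwise.
\end{corollary}
\begin{proof}
If $\mathcal G$ has unbounded treewidth, it contains all planar graphs by~\cite{RS5}. If it also contains a nonplanar graph, it contains $K_5$ or $K_{3,3}$. Since $\mathcal G$ is closed under two-sums, Theorem~\ref{thm:hard} applies. The other cases are Proposition~\ref{prop:treewidth} and the trivial planar case.
\end{proof}

\begin{corollary}
The genus problem for graphs with no subdivision of a simple graph $H$ is polynomial if $H$ is planar with maximum degree at most three, and is NP-complete otherwise.
\end{corollary}
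\begin{proof}
If $H$ has maximum degree at most three, excluding its subdivisions is the same as excluding it as a minor. Otherwise the class contains all cubic graphs, for which the problem is NP-complete~\cite{Thomassen97}.
\end{proof}

\section{Obstructions for surfaces of higher genus}\label{sec:obstructions}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Lov\'asz showed that these are exactly the graphs with an ear-decomposition in which every ear is odd~\cite{Lovasz}. The graphs $K(\Gamma)$ with $\Gamma$ planar have no $K_5$ minor, and we can say which of them are obstructions.

\begin{theorem}\label{thm:obstructions}
Let $\Gamma$ be a connected plane graph with $n$ vertices and $m\ge1$ edges. Then $K(\Gamma)$ is a minor obstruction for some orientable surface if and only if the dual $D$ of $\Gamma$ is factor-critical. In that case the surface has genus $(m+n-3)/2$.
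\end{theorem}
\begin{proof}
Deleting or contracting an edge of $K$ gives a piece $Q$ with $Q^+$ planar. Then $\epsilon(Q)=0$, since a face with $x,y,x,y$ on its boundary would give two closed curves on the sphere crossing once. By Theorem~\ref{thm:formula}, such an operation in $K_e$ changes the genus from $m-\mu(\Gamma)$ to $m-1-\mu(\Gamma-e)$. Thus $K(\Gamma)$ is an obstruction exactly when $\mu(\Gamma-e)=\mu(\Gamma)$ for every $e$. The dual of $\Gamma-e$ has the same cycles as $D/e$.

If $D$ is factor-critical, Theorem~\ref{thm:frank} gives $\mu(\Gamma)=(|V(D)|-1)/2$ and $\mu(\Gamma-e)\ge(|V(D)|-2)/2$. Both values of $\mu$ are integers, so they are equal. As $|V(D)|=m-n+2$, the genus of $K(\Gamma)$ is $(m+n-1)/2$. If $D$ is not factor-critical, an ear-decomposition attaining $\mu(\Gamma)$ has an even ear. Contracting an edge $e$ of this ear gives an ear-decomposition of $D/e$ for which~\eqref{eq:ears} is smaller by one. Hence $\mu(\Gamma-e)<\mu(\Gamma)$.
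\end{proof}

For the torus, $\Gamma$ is a path with two edges or a bundle of three parallel edges. These give the graphs $\mathfrak T_8$ and $\mathfrak T_{42}$ of~\cite{Ulrigg}. The dual of the $(2j+1)\times(2j+1)$ grid is Hamiltonian of odd order, and so is factor-critical. Obstructions with no $K_5$ minor for genus $g$ can therefore have treewidth $\Omega(\sqrt g)$, and every planar graph is a minor of one of them.

\begin{corollary}\label{cor:lists}
Let $H_0$ be $K_5$ or $K_{3,3}$. Unless $\mathrm{NP}=\mathrm{coNP}$, the set of pairs $(G,g)$ such that $G$ has no $H_0$ minor and is a minor obstruction for the orientable surface of genus $g$ is not in NP. For $H_0=K_5$, the same holds for nonorientable surfaces.
\end{corollary}
\begin{proof}
A graph with no $H_0$ minor fails to embed in the surface of genus $g$ exactly when it has a minor $G$ with $(G,g)$ in this set. A model of $G$ and a certificate for $(G,g)$ would thus certify nonembeddability. By Theorems~\ref{thm:hard} and~\ref{thm:euler}, an NP-complete problem would lie in coNP.
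\end{proof}

\section{Further remarks}

Corollary~\ref{cor:lists} concerns all surfaces together. It does not prevent a classification for any one further surface, such as the Klein bottle or the double torus.

We have not classified arbitrary minor-closed classes. Three sources of hardness are now available: the apex graphs and the two families in Theorem~\ref{thm:hard}. We do not know whether the genus problem can be NP-hard for a minor-closed class containing none of the three. The position of the terminals matters here. If every piece is an edge or a copy of $K$, then $C$ is empty, and Frank's algorithm for maximum joins~\cite{Frank} evaluates the formula of Theorem~\ref{thm:formula} in polynomial time.

For the Euler genus, Proposition~\ref{prop:twins} gives hardness whenever the excluded graph $H$ is not a minor of any of the graphs $W$. The boundary between these excluded minors and $K_{3,3}$ remains to be found.

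\end{document}
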